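\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tM}{\widetilde M}
\newcommand{\tX}{\widetilde X}

\title[Rigidity of self-shrinkers without completeness]{Self-shrinkers with constant norm of the second fundamental form: rigidity without completeness, and a wider gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be the squared norm of the second fundamental form. Guan--Zhao and Fu--Yang proved that a complete self-shrinker in $\R^4$ with constant $S$ is a hyperplane or a generalized cylinder. We remove the completeness hypothesis. To do so we prove that, in every dimension and codimension, every piece of a self-shrinker with constant $S$ extends to a complete one. The same extension theorem holds for self-expanders, translators, and minimal submanifolds of Euclidean spaces and spheres. For properly immersed self-shrinking hypersurfaces with constant $S$, we also widen the known gap from $(1,8/5]$ to $(1,17/9]$ in all dimensions and to $(1,2]$ in dimensions at most $22$, and we classify the noncompact ones in $\R^5$.
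\end{abstract}
\maketitle

\section{Introduction}

All immersed manifolds are smooth, connected and without boundary. They are not assumed complete unless we say so. For an immersion $X:M^n\to\R^m$, let $\mathbf H$ be the trace of the second fundamental form and $S$ the squared norm of that form. We call $X$ a \emph{self-shrinker} if $\mathbf H=-X^\perp$. The \emph{standard} self-shrinkers in $\R^{n+1}$ are the hyperplanes through the origin, with $S=0$, and the rotations of $\mathbb S^k(\sqrt k)\times\R^{n-k}$, $1\le k\le n$, with $S=1$.

A well-known analogue of Chern's conjecture asserts that every complete self-shrinker $M^n\to\R^{n+1}$ with constant $S$ has standard image.

\subsection*{Previous results}
Cheng and Ogata \cite{CO} proved the conjecture for $n=2$. Guan and Zhao \cite[Theorem 1.1]{GZ} and Fu and Yang \cite{FY} proved it for $n=3$.

In general dimension, Cheng and Wei \cite{CW} excluded $1<S<10/7$ for proper immersions. The best gap known to us, even for compact self-shrinkers, is due to Cheng, Li and Wei \cite[Section 5]{CLW1}: no complete self-shrinking hypersurface has constant $S\in(1,8/5]$. The same authors \cite{CLW2} proved the conjecture when the sum $f_3$ of the cubes of the principal curvatures is also constant, provided that $n=4$ or the volume growth is subexponential.

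All these results assume completeness. For minimal hypersurfaces of $\mathbb S^4$, the corresponding local problem is Bryant's conjecture, for which Qian and Tao \cite{QT} recently gave a proof.

\subsection*{New results}
Our first theorem is the analogue of Bryant's conjecture for self-shrinkers. It strengthens the main theorem of \cite{GZ} and \cite{FY}.

\begin{thm}\label{A}
Let $X:M^3\to\R^4$ be a self-shrinker with constant $S$, not necessarily complete. Then $S\in\{0,1\}$, and $X(M)$ is an open subset of a standard self-shrinker.
\end{thm}

We deduce it from the complete case and the following general theorem.

\begin{thm}\label{B}
Let $\kappa\in\R$ and $b\in\R^m$. Suppose that $X:M^n\to\R^m$ has constant $S$ and satisfies
\begin{equation}\label{sol}
\mathbf H=(b-\kappa X)^\perp .
\end{equation}
Then there are a complete real-analytic immersion $\tX:\tM^n\to\R^m$, satisfying \eqref{sol} and having the same constant $S$, and a local isometry $\iota:M\to\tM$ such that $X=\tX\circ\iota$.
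\end{thm}

The hypothesis on $S$ cannot be dropped. The cone over the Clifford torus is a self-shrinker in $\R^4$ with no complete extension. Theorem \ref{B} also turns other global theorems into local ones.

\begin{cor}\label{Cor}
The following hold without completeness.
\begin{enumerate}
\item A self-shrinker $M^n\to\R^{n+1}$ with constant $S\le 8/5$ lies in a standard one. So does a self-shrinker $M^4\to\R^5$ with constant $S$ and $f_3$.
\item Every minimal submanifold of a round sphere with constant scalar curvature extends to a complete immersed minimal submanifold of that sphere with the same constant scalar curvature.
\end{enumerate}
\end{cor}

Our last theorem concerns the conjecture in higher dimensions.

\begin{thm}\label{D}
Let $X:M^n\to\R^{n+1}$ be a properly immersed self-shrinker with constant $S$. Then $X(M)$ is standard in each of the following cases:
\begin{enumerate}
\item[(a)] $S\le 17/9$, with $n$ arbitrary;
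\item[(b)] $S\le2$ and $n\le22$;
\item[(c)] $n=4$ and $M$ is noncompact, with $S$ arbitrary.
\end{enumerate}
In (a) and (b), ``properly immersed'' may be replaced by ``complete with bounded image''.
\end{thm}

The bound $8/5$ of \cite{CLW1} needs neither properness nor boundedness, whereas Theorem \ref{D} needs one of them. We do not settle the full conjecture for $n\ge4$.

\subsection*{Method}
The proof of Theorem \ref{B} has three steps.
\begin{enumerate}
\item Constancy of $S$ gives polynomial identities that bound every derivative of $X$ pointwise.
\item These identities force all derivatives to be rational functions of finitely many of them.
\item After resolution of singularities, these bounded rational functions become holomorphic on a fixed finite family of polydiscs. The maximum modulus principle then gives a uniform radius of analyticity.
\end{enumerate}
The second step uses the classical ranking of derivatives from differential algebra \cite{Ko}. An extension phenomenon of the same kind was found by Hulin \cite{Hu} for Einstein complex submanifolds of projective space.

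For Theorem \ref{D} we work at a farthest point from the origin, as Guan and Zhao do for $n=3$. We use the symmetrization of the Hessian of the second fundamental form, as in \cite{PT,CW}. We reach the compact case by dimension reduction, using a monotonicity formula of Colding and Minicozzi \cite[Section 7]{CM}.

\section{The extension theorem}

\subsection{The maximal analytic continuation}
Split the coordinates of $\R^m$ as $(y,u)\in\R^n\times\R^{m-n}$, and write $b=(b',b'')$ accordingly. For a graph $u=u(y)$, subscripts on $u$ denote partial derivatives. Put
\[
g_{ij}=\delta_{ij}+\langle u_i,u_j\rangle,\qquad
\gamma(v,w)=\langle v,w\rangle-\sum_{i,j} g^{ij}\langle v,u_i\rangle\langle w,u_j\rangle .
\]
Then $\gamma(v,v)=|(0,v)^\perp|^2$, so $\gamma$ is positive definite on $\R^{m-n}$ for every real value of $Du$. The second fundamental form is $(0,u_{ij})^\perp$, and our hypotheses read
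\begin{gather}
\sum_{i,j} g^{ij}u_{ij}=b''-\kappa u-\sum_i(b'_i-\kappa y_i)u_i,\label{pde}\\
\sum_{i,j,k,l} g^{ik}g^{jl}\gamma(u_{ij},u_{kl})=S.\label{Sgraph}
\end{gather}
The system \eqref{pde} is elliptic and analytic, so its smooth solutions are real analytic \cite{Mo}.

Consider the space of all germs of $n$-dimensional embedded real-analytic submanifolds of $\R^m$. Give it the topology in which the germs of any one submanifold, at all its points, form a basic open set. By the identity theorem this space is Hausdorff. The map $\tX$ sending a germ to its base point is an analytic immersion for the obvious charts.

For $p\in M$, let $\iota(p)$ be the germ at $X(p)$ of the image of a small neighbourhood of $p$. Let $\tM$ be the connected component containing $\iota(M)$, with the metric induced by $\tX$. As a connected Riemannian manifold, $\tM$ is metrizable and second countable. The map $\iota$ is a local isometry, and $X=\tX\circ\iota$. By analyticity, \eqref{sol} and the constancy of $S$ hold on all of $\tM$. It remains to prove that $\tM$ is complete.

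Fix a splitting $(y,u)$ for which the open set
\[
\Omega=\{p\in\tM: y\circ\tX\text{ is a local diffeomorphism at }p\}
\]
is nonempty. On $\Omega$ we have the commuting vector fields $D_i=\partial/\partial y_i$ and the functions $u^a_\alpha=D^\alpha u^a$. For $k\ge1$, let $\cA_k$ be the $\R$-algebra of functions on $\Omega$ generated by
\begin{equation}\label{gens}
y_i,\qquad u^a_\alpha\ \ (|\alpha|\le k),\qquad 1/\det g .
\end{equation}
Put $\cA=\bigcup_k\cA_k$. This algebra is stable under each $D_i$.

In a connected chart of $\tM$, let $J$ be the Jacobian determinant of $y\circ\tX$. Since $\tM$ is connected and $\Omega\ne\emptyset$, we have $J\not\equiv0$. In this chart, every element of $\cA$ is an analytic function divided by a power of $J$. Using chains of overlapping charts, we see that an element of $\cA$ vanishing on a nonempty open set vanishes on all of $\Omega$. In particular, $\cA$ is an integral domain.

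\subsection{Identities that bound all derivatives}
Let $P_k$ be the real polynomial ring in \emph{independent variables} $y_i$ and $u_\alpha^a$, $|\alpha|\le k$, with $1/\det g$ adjoined. Define
\[
E_k=\sum g^{i_1j_1}\cdots g^{i_kj_k}\,\gamma(u_{i_1\dots i_k},u_{j_1\dots j_k})\in P_k .
\]
For $k\ge2$ this is a quadratic form in the variables of order $k$. Its coefficients depend only on $Du$, and it is positive definite for every real value of $Du$.

\begin{lemma}\label{coercive}
For every $k\ge2$ there is $\Phi_k=E_k+r_k\in P_k$ that vanishes when evaluated on $\Omega$, where $r_k$ has degree at most one in the variables of order $k$.
\end{lemma}

\begin{proof}
By \eqref{Sgraph} we may take $\Phi_2=E_2-S$. Suppose that $\Phi_k$ is given, and let $L=\sum g^{ij}D_iD_j$.

We claim that, for each variable $\xi$ of $P_k$, the function $L\xi$ on $\Omega$ is represented by an element of $P_{k+1}$ of degree at most one in the variables of order $k+1$. This is clear unless $\xi=u^a_\alpha$ with $|\alpha|=k$. In that case apply $D^\alpha$ to \eqref{pde}. The right side has the required form. The left side is $Lu_\alpha$ plus multiples of the terms
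\[
(D^\beta g^{ij})(D^{\alpha-\beta}u_{ij}),\qquad 0\ne\beta\le\alpha .
\]
Derivatives of order $k+1$ occur in the first factor only if $|\beta|=k$, and in the second only if $|\beta|=1$. In each case they occur linearly. Since $k\ge2$, they never occur in both factors. This proves the claim.

On $\Omega$, the chain rule gives
\[
0=\tfrac12L\Phi_k
=\tfrac12\sum_{\xi,\eta}\frac{\partial^2\Phi_k}{\partial\xi\,\partial\eta}\sum_{i,j}g^{ij}D_i\xi\,D_j\eta
+\tfrac12\sum_\xi\frac{\partial\Phi_k}{\partial\xi}\,L\xi .
\]
Substitute the representatives of $L\xi$ from the claim, and call the result $\Phi_{k+1}$. Terms quadratic in the variables of order $k+1$ arise only in the first sum, when $\xi$ and $\eta$ both have order $k$. These terms add up to $E_{k+1}$.
\end{proof}

We will need the resulting bounds at all real solutions of the algebraic relations, including those that do not come from points of $\Omega$.

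\begin{lemma}\label{bounded}
Let $f\in\cA_k$ and $R>0$. There is a constant $C(f,R)$ such that $|\chi(f)|\le C(f,R)$ for every $\R$-algebra homomorphism $\chi:\cA_k\to\R$ with
\[
|\chi(y)|^2+|\chi(u)|^2+|\chi(Du)|^2\le R^2 .
\]
\end{lemma}

\begin{proof}
We have $0<\chi(1/\det g)\le1$. For $2\le j\le k$, the numbers $\chi(y_i)$, $\chi(u^a_\alpha)$ satisfy $\Phi_j=0$. The form $E_j$ is uniformly positive definite on $\{|Du|\le R\}$. Suppose that the values of the derivatives of order less than $j$ are bounded independently of $\chi$. Then the vector $w$ of values of the derivatives of order $j$ satisfies $c|w|^2\le C(1+|w|)$, with $c,C>0$ independent of $\chi$. By induction on $j$, all the generators \eqref{gens} have bounded values.
\end{proof}

\subsection{Finite type}
Let $\cF$ be the fraction field of $\cA$, and let $\cF_k\subset\cF$ be that of $\cA_k$. The derivations $D_i$ extend to $\cF$.

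\begin{lemma}\label{finite}
There is $\ell\ge2$ such that $\cF=\cF_\ell$.
\end{lemma}

\begin{proof}
Order the symbols $u^a_\alpha$ lexicographically by $(|\alpha|,\alpha_1,\dots,\alpha_n,a)$. Then $w<D_iw$, and $w'<w$ implies $D_iw'<D_iw$. Let $\cF_{<w}\subset\cF$ be the subfield generated over $\R$ by the $y_i$ and the derivatives preceding $w$. Call $w$ \emph{dependent} if it is algebraic over $\cF_{<w}$.

Suppose that $w$ is dependent, with minimal polynomial $\mu(T)=\sum c_jT^j$. Differentiating $\mu(w)=0$ gives
\[
\mu'(w)\,D_iw=-\sum_j(D_ic_j)w^j,\qquad \mu'(w)\ne0 .
\]
The elements $w$, $c_j$ and $D_ic_j$ all lie in $\cF_{<D_iw}$. Hence
\begin{equation}\label{dep}
D_iw\in\cF_{<D_iw}.
\end{equation}
In particular, $D_iw$ is dependent. Thus, for each $a$, the set of $\alpha$ for which $u^a_\alpha$ is dependent is upward closed in $\mathbb N^n$. By Dickson's lemma it has finitely many minimal elements.

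Let $k\ge2$ exceed the orders of all these minimal elements. Every dependent symbol $w$ of order $k$ is then a derivative of a dependent symbol, so $w\in\cF_{<w}$ by \eqref{dep}. Adjoin the derivatives of order $k$ to $\cF_{k-1}$ in increasing order. Each is either transcendental over the field obtained so far, or already belongs to it. Therefore, if $\cF_k\ne\cF_{k-1}$, we can write
\[
\cF_k=\cF'(t),\qquad \cF_{k-1}\subset\cF',
\]
where $t$ is a derivative of order $k$ that is transcendental over $\cF'$.

Expand the vector of all derivatives of order $k$ as a Laurent series in $1/t$ over $\cF'$. Let $c\,t^e$ be its leading term, where $c$ is a nonzero vector. We have $e\ge1$, because $t$ itself is one of the entries. The coefficient of $t^{2e}$ in the identity $\Phi_k=0$ gives $E_k(c)=0$.

The entries of $c$ are quotients of elements of the domain $\cA$. Choose a point of $\Omega$ where all their denominators, and at least one numerator, are nonzero. At that point $c$ is a nonzero real vector, so $E_k(c)>0$. This is a contradiction. Hence $\cF_k=\cF_{k-1}$ for all large $k$.
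\end{proof}

\subsection{A uniform radius of analyticity}
We use two standard consequences of Hironaka's resolution of singularities, in the form given by Bierstone and Milman \cite[Theorem 0.1 and Corollary 4.9]{BM}. The manifolds in these statements need not be connected.
\begin{enumerate}
\item[(R1)] Every compact semialgebraic subset of $\R^d$ is the image of a compact real-analytic manifold under a real-analytic map.
\item[(R2)] Let $f$ be analytic on a compact real-analytic manifold $Z_0$, and not identically zero on any component. There are a compact real-analytic manifold $Z$ and a surjective analytic map $\pi:Z\to Z_0$ with the following property. In suitable coordinates centred at any point of $Z$, the function $f\circ\pi$ is a monomial times a nowhere vanishing analytic function.
\end{enumerate}

\begin{prop}\label{analytic}
For every $R>0$ there is $C$ such that
\[
|u^a_\alpha|\le C^{|\alpha|+1}|\alpha|!\qquad\text{for all }a,\alpha
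\]
at every point of $\Omega$ where $|y|^2+|u|^2+|Du|^2<R^2$.
\end{prop}

\begin{proof}
\emph{Step 1: rational formulas for the derivatives.}
Let $z=(z_1,\dots,z_d):\Omega\to\R^d$ list the generators \eqref{gens} of $\cA_\ell$. By Lemma \ref{finite}, there are real polynomials $q$ and $p_{ij}$ in $d$ variables such that
\[
q(z)\not\equiv0,\qquad q(z)\,D_iz_j=p_{ij}(z).
\]
On $\{\zeta\in\C^d:q(\zeta)\ne0\}$ define
\[
Y_i=\sum_j\frac{p_{ij}}q\,\frac{\partial}{\partial\zeta_j},\qquad
\psi^a_\alpha=Y_1^{\alpha_1}\cdots Y_n^{\alpha_n}u^a ,
\]
where $u^a$ is regarded as one of the coordinates $\zeta_j$. Each $\psi^a_\alpha$ is a real polynomial divided by a power of $q$. By the chain rule,
\begin{equation}\label{rational}
u^a_\alpha=\psi^a_\alpha(z)\qquad\text{on }\{q(z)\ne0\}\subset\Omega .
\end{equation}
In particular, $\cA\subset\cA_\ell[1/q(z)]$.

\smallskip
\emph{Step 2: estimates away from the poles.}
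For every compact set $K\subset\C^d\setminus\{q=0\}$ there is $C_K$ such that
\begin{equation}\label{cauchy}
\sup_K|\psi^a_\alpha|\le C_K^{|\alpha|+1}|\alpha|!\qquad\text{for all }a,\alpha .
\end{equation}
Indeed, let $K_s$ be the closed $s$-neighbourhood of $K$, and choose $\delta>0$ with $q\neq0$ on $K_\delta$. For $f$ holomorphic near $K_\delta$ and $0\le s<s'\le\delta$, Cauchy's estimate gives
\[
\sup_{K_s}|Y_if|\le\frac{C}{s'-s}\sup_{K_{s'}}|f| .
\]
Apply this $k=|\alpha|$ times with $s'-s=\delta/k$, and use $k^k\le e^kk!$.

\smallskip
\emph{Step 3: boundedness on the real variety.}
Let $V\subset\R^d$ be the common zero set of all real polynomials vanishing on $z(\Omega)$. The points of $V$ are exactly the $\R$-algebra homomorphisms $\cA_\ell\to\R$. By Lemma \ref{bounded}, the closed semialgebraic set
\[
V_R=\{\zeta\in V:|y|^2+|u|^2+|Du|^2\le R^2\}
\]
is compact.

If $\zeta\in V_R$ and $q(\zeta)\ne0$, the corresponding homomorphism extends to $\cA_\ell[1/q(z)]$, and hence is defined on $\cA$. By \eqref{rational}, it sends $u^a_\alpha$ to $\psi^a_\alpha(\zeta)$. A second application of Lemma \ref{bounded} shows that
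\begin{equation}\label{realbound}
\text{each }\psi^a_\alpha\text{ is bounded on }V_R\setminus\{q=0\}.
\end{equation}
We need no information on how this bound depends on $\alpha$.

\smallskip
\emph{Step 4: the maximum modulus principle.}
Apply (R1) to $V_R$. Discard the components on which the pullback of $q$ vanishes identically, and apply (R2) to that pullback. We obtain a compact real-analytic manifold $Z$ and an analytic map $\varphi:Z\to\R^d$ with
\[
V_R\setminus\{q=0\}\subset\varphi(Z)\subset V_R .
\]
Every point of $Z$ is the centre of coordinates $t=(t_1,\dots,t_r)$ in which
\[
q\circ\varphi=t^\beta\,\theta(t),\qquad\theta(0)\ne0 .
\]

Fix such coordinates. Choose $\varepsilon>0$ so that $\varphi$ and $\theta$ extend holomorphically to the polydisc $\{|t_j|<2\varepsilon\text{ for all }j\}\subset\C^r$, with $\theta$ nowhere zero. This choice is independent of $a$ and $\alpha$.

For given $a$ and $\alpha$ we have $\psi^a_\alpha\circ\varphi=f/t^{l\beta}$, for some integer $l\ge0$ and some $f$ holomorphic on this polydisc. By \eqref{realbound}, $|f(t)|\le C_{a,\alpha}|t^{l\beta}|$ for small \emph{real} $t$. Hence, for $s<l\beta_j$, the derivative $\partial_{t_j}^sf$ vanishes at the real points of $\{t_j=0\}$ near the origin. It follows that every monomial in the Taylor series of $f$ is divisible by $t^{l\beta}$. Thus $\psi^a_\alpha\circ\varphi$ extends holomorphically to the whole polydisc.

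On the torus $\mathbb T=\{|t_1|=\dots=|t_r|=\varepsilon\}$ we have $q\circ\varphi\ne0$. So \eqref{cauchy} applies to $K=\varphi(\mathbb T)$. By the maximum modulus principle,
\[
\sup_{|t_1|,\dots,|t_r|\le\varepsilon}|\psi^a_\alpha\circ\varphi|
=\sup_{\mathbb T}|\psi^a_\alpha\circ\varphi|
\le C_K^{|\alpha|+1}|\alpha|! .
\]
Finitely many of the real cubes $\{|t_j|<\varepsilon\}$ cover $Z$. Therefore one constant $C$ gives $|\psi^a_\alpha|\le C^{|\alpha|+1}|\alpha|!$ on $V_R\setminus\{q=0\}$, for all $a$ and $\alpha$.

By \eqref{rational}, the proposition holds at the points where $q(z)\ne0$. These points are dense in $\Omega$, and the proposition follows by continuity.
\end{proof}

\subsection{Proofs of Theorems \ref{A} and \ref{B} and Corollary \ref{Cor}}

\begin{proof}[Proof of Theorem \ref{B}]
Let $(p_j)$ be a Cauchy sequence in $\tM$. Then $\tX(p_j)$ converges. After passing to a subsequence, the tangent planes converge too. Choose the splitting $(y,u)$ so that the limit plane is a graph over the $y$-plane. For some $R$ and all large $j$, we then have $p_j\in\Omega$ and $|y|^2+|u|^2+|Du|^2<R^2$ at $p_j$.

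By Proposition \ref{analytic}, the Taylor series of $u$ at $p_j$ converges on the ball $B_{2\delta}(y(p_j))$, with $\delta>0$ independent of $j$. The graph of its sum is a connected analytic submanifold having $p_j$ as one of its germs. Its germs therefore form an open subset of $\tM$. Let $W_j$ be the compact part of this subset lying over $\overline B_\delta(y(p_j))$.

Projection to the $y$-plane does not increase length. So every curve from $p_j$ that leaves $W_j$ has length at least $\delta$, and $W_j$ contains the open metric ball of radius $\delta$ about $p_j$. For large $j$, this ball contains a tail of the sequence. The sequence therefore converges, and $\tM$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Theorem \ref{B} with $\kappa=1$ and $b=0$. By \cite[Theorem 1.1]{GZ}, the complete self-shrinker $\tX:\tM^3\to\R^4$ has $S\in\{0,1\}$ and standard image. The immersion $X$ maps $M^3$ into this three-dimensional submanifold, so its image is open there.
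\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
For (1), argue in the same way, using the results of \cite{CLW1} and \cite{CLW2} quoted in the introduction. Constancy of $f_3^2$ passes to $\tM$ by analyticity, so $f_3$ is constant on a connected two-sided cover of $\tM$.

For (2), an immersion of $M^n$ into the unit sphere is minimal exactly when it satisfies \eqref{sol} with $\kappa=n$ and $b=0$. Its scalar curvature is then $n^2-S$, where $S$ is computed in Euclidean space. Apply Theorem \ref{B}, and note that $|\tX|^2=1$ by analyticity.
\end{proof}

\section{An estimate at the farthest point}

From now on $X:M^n\to\R^{n+1}$ is a self-shrinker with constant $S$. Let $\nu$ be a local unit normal and $h$ the second fundamental form, with $H=\tr h=-\langle X,\nu\rangle$. Let $\lambda_i$ be the principal curvatures and put $f_k=\sum\lambda_i^k$.

We use the following standard identities, valid in every dimension; see \cite[Sections 2 and 4]{CLW1} and \cite[Section 2]{GZ}. First,
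\begin{equation}\label{basic}
\begin{gathered}
\nabla^2\tfrac12|X|^2=I-Hh,\qquad \nabla^2H=\nabla_{X^T}h+h-Hh^2,\\
\Delta h=\nabla_{X^T}h+(1-S)h,\qquad |\nabla h|^2=S(S-1)=:N .
\end{gathered}
\end{equation}
Next, in a principal frame, the Peng--Terng identity reads
\begin{equation}\label{PTid}
|\nabla^2h|^2=N(S-2)+\sum_{i,j,k}Q(\lambda_i,\lambda_j,\lambda_k)h_{ijk}^2,
\end{equation}
where $Q(x,y,z)=x^2+y^2+z^2-2(xy+yz+zx)$. The last sum is the quantity $3(A-2B)$ of those references. Finally, the full symmetrization $U_{ijkl}=\frac14(h_{ijkl}+h_{jkli}+h_{klij}+h_{lijk})$ of $\nabla^2h$ satisfies
\begin{equation}\label{symm}
|\nabla^2h|^2=|U|^2+\tfrac32(Sf_4-f_3^2),\qquad
\sum_iU_{iikl}=\tfrac12(\nabla^2H+\Delta h)_{kl}.
\end{equation}
The second formula is immediate from the symmetry of $h_{ijkl}$ in its first three indices.

If $S\le1$, then \eqref{basic} gives $S\in\{0,1\}$ and $\nabla h=0$. If $M$ is also complete, its image is standard, by Lawson's classification of hypersurfaces with parallel second fundamental form \cite{La} and the self-shrinker equation. So for Theorem \ref{D} it suffices to exclude $S>1$. Note that $S>1$ forces $n\ge2$, since a curve with constant $S$ has $\nabla h=0$.

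\begin{prop}\label{gap}
If $X$ is complete, has bounded image, and $1<S\le2$, then $S>17/9$ and $n\ge23$.
\end{prop}

\begin{proof}
The sectional curvature is bounded. Omori's Hessian maximum principle \cite{Om}, applied to $\frac12|X|^2$, gives a sequence of points at which $|X^T|\to0$ and $Hh\ge(1-o(1))I$. By \eqref{basic} and \eqref{PTid}, the tensors $h$, $\nabla h$ and $\nabla^2h$ are bounded.

At these points choose normals with $H>0$ and principal frames, and pass to a subsequence along which all components converge. We work with the limits. Ordering the principal curvatures, we have
\begin{equation}\label{tip}
\lambda:=\lambda_1\ge\dots\ge\lambda_n\ge\frac1H>0 .
\end{equation}
By \eqref{basic} and \eqref{symm}, the trace $\Theta_{kl}=\sum_iU_{iikl}$ satisfies
\begin{equation}\label{Theta}
\Theta=\Big(1-\frac S2\Big)h-\frac H2h^2,\qquad\tr\Theta=(1-S)H .
\end{equation}

\emph{An upper bound for $|\nabla^2h|^2$.}
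The polynomial $Q$ is convex in each variable separately. Its maximum on the cube $[1/H,\lambda]^3$ is therefore attained at a vertex. The values at the vertices are
\[
-\frac3{H^2},\qquad \lambda^2-\frac{4\lambda}H,\qquad \frac1{H^2}-\frac{4\lambda}H,\qquad -3\lambda^2 .
\]
The first, third and fourth are negative. Since $N>0$ and $S\le2$, \eqref{PTid} shows that the maximum is nonnegative. Hence $\lambda H\ge4$, and
\begin{equation}\label{upper}
|\nabla^2h|^2\le N\Big(S-2+\lambda^2-\frac{4\lambda}H\Big).
\end{equation}
From $\lambda H\ge4$ and \eqref{tip} we also get
\begin{equation}\label{Hbig}
H^2=\sum_iH\lambda_i\ge n+3,\qquad \sigma:=\lambda^2-\frac{S\lambda}H>0 .
\end{equation}

\emph{A lower bound for $Sf_4-f_3^2$.}
Define vectors in $\R^n$ by
\[
\eta_i=\lambda_i^2-\frac{f_3}S\lambda_i,\qquad w_i=\delta_{1i}-\frac\lambda H .
\]
Then $S|\eta|^2=Sf_4-f_3^2$. Since $\sum\lambda_iw_i=0$, we have $\langle\eta,w\rangle=\sigma$. Using $H^2\ge n$ and $S\le2$,
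\[
|w|^2=1-\frac{2\lambda}H+\frac{n\lambda^2}{H^2}\le1+\sigma .
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{low1}
Sf_4-f_3^2\ge\frac{S\sigma^2}{1+\sigma}.
\end{equation}

\emph{A lower bound for $|U|^2$.}
Let $E=e_1\otimes e_1-I/n$, so that $\tr E=0$ and $|E|^2=(n-1)/n$. Consider the symmetric tensor
\[
T_{ijkl}=\delta_{ij}E_{kl}+\delta_{ik}E_{jl}+\delta_{il}E_{jk}+\delta_{jk}E_{il}+\delta_{jl}E_{ik}+\delta_{kl}E_{ij}.
\]
We have $\sum_iT_{iikl}=(n+4)E_{kl}$, and hence $|T|^2=6(n+4)|E|^2$. Also $\langle U,T\rangle=6\langle\Theta,E\rangle$. By \eqref{Theta} and $H/n\le\lambda$,
\[
-\langle\Theta,E\rangle=\frac H2\lambda^2-\Big(1-\frac S2\Big)\lambda-(S-1)\frac Hn
\ge\frac H2\lambda^2-\frac S2\lambda=\frac{H\sigma}2 .
\]
By \eqref{Hbig}, $nH^2\ge n(n+3)>(n+4)(n-1)$. Therefore
\begin{equation}\label{low2}
|U|^2\ge\frac{\langle U,T\rangle^2}{|T|^2}
\ge\frac32\cdot\frac{nH^2}{(n+4)(n-1)}\,\sigma^2\ge\frac32\sigma^2 .
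\end{equation}

\emph{Conclusion.}
Combine \eqref{symm}, \eqref{upper}, \eqref{low1} and \eqref{low2}, and divide by $N=S(S-1)$. This gives
\begin{equation}\label{key}
2-S+(4-S)\frac\lambda H\le\sigma-\frac{3\sigma^2}{2S(S-1)}-\frac{3}{2(S-1)}\cdot\frac{\sigma^2}{1+\sigma}.
\end{equation}

Suppose that $S\le17/9$. The left side of \eqref{key} then exceeds $1/9$. On the right side we have
\[
\frac3{2S(S-1)}\ge\frac{243}{272}>\frac89,\qquad
\frac3{2(S-1)}\ge\frac{27}{16},\qquad
\frac{\sigma^2}{1+\sigma}\ge\frac{9\sigma-1}{25},
\]
where the last inequality is equivalent to $(4\sigma-1)^2\ge0$. So the right side is at most
\[
\frac{27}{400}+\frac{157}{400}\sigma-\frac89\sigma^2
\le\frac{27}{400}+\frac9{32}\Big(\frac{157}{400}\Big)^2
=\frac{567441}{5120000}<\frac19 .
\]
This contradiction proves $S>17/9$.

For the bound on $n$, use only $S\le2$ in \eqref{key}:
\[
\frac{2\lambda}H\le\sigma\Big(1-\frac34\sigma-\frac{3\sigma}{2(1+\sigma)}\Big).
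\]
The bracket must be positive, which forces $\sigma<2/3$. Then $3/(2(1+\sigma))>9/10$, so the bracket is at most $1-\frac{33}{20}\sigma$. In particular $0<\sigma<20/33$. Since $\lambda^2\ge\sigma$ and $H^2\le nS\le2n$, squaring gives
\[
\frac2n\le\sigma\Big(1-\frac{33}{20}\sigma\Big)^2\le\frac4{27}\cdot\frac{20}{33}=\frac{80}{891}.
\]
Thus $n\ge891/40>22$.
\end{proof}

\section{Dimension reduction and the proof of Theorem \ref{D}}

For a complete self-shrinker, properness, Euclidean volume growth, and finiteness of the Gaussian area $\int_Me^{-|X|^2/2}$ are equivalent. This is due to Ding and Xin \cite{DX} and Cheng and Zhou \cite{CZ}.

\begin{prop}\label{reduce}
Let $X:M^n\to\R^{n+1}$ be a noncompact, properly immersed self-shrinker with constant $S>1$. Then there is a properly immersed self-shrinker $X':(M')^{n-1}\to\R^n$ with the same constant $S$.
\end{prop}

\begin{proof}
Put $c=\sqrt{nS}$, so that $|H|\le c$. Choose $p\in M$ with $|X(p)|>c$. The vector field $X^T$ has at most linear growth and $M$ is complete. Hence there is a curve $p(s)$, $s\ge1$, with $p(1)=p$ and $s\,p'(s)=X^T$. Since $X=X^T-H\nu$,
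\[
\frac d{ds}\,\frac{X(p(s))}s=\frac{H\nu}{s^2}.
\]
So $X(p(s))/s$ converges to a vector $a$, and
\begin{equation}\label{near}
|X(p(s))-sa|\le c\qquad(s\ge1).
\end{equation}
Taking $s=1$ shows that $a\ne0$.

Let $\omega_s=e^{-|X-sa|^2/2}$ and $G(s)=\int_M\omega_s$. From $\operatorname{div}_Ma^T=-\langle X^\perp,a\rangle$ we get
\[
\operatorname{div}_M(\omega_sa^T)=-\big(\langle X-sa,a\rangle+s\langle a,\nu\rangle^2\big)\omega_s .
\]
Euclidean volume growth justifies both integrating this identity and differentiating $G$ under the integral sign. We obtain
\[
G'(s)=-\frac{e(s)}s,\qquad e(s):=\int_Ms^2\langle a,\nu\rangle^2\omega_s .
\]
Thus $G$ is nonincreasing and $\int_1^\infty e(s)\,ds/s\le G(1)$. So there are $s_j\to\infty$ with $e(s_j)\to0$.

The translates $X_j=X-s_ja$ satisfy $H+\langle X_j,\nu\rangle=-s_j\langle a,\nu\rangle$. Therefore
\begin{equation}\label{defect}
\int_M\Big[(H+\langle X_j,\nu\rangle)^2+\langle a,\nu\rangle^2\Big]e^{-|X_j|^2/2}\to0,
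\qquad \int_Me^{-|X_j|^2/2}\le G(1).
\end{equation}

The mean curvature flow $\sqrt{-2t}\,X$ has bounded curvature for $-1\le t\le-1/2$. By the interior estimates of Ecker and Huisken \cite{EH}, each $|\nabla^kh|$ is bounded on $M$. We now use the standard compactness theorem for immersions (see, for example, \cite{ACGL}). It states that complete pointed immersions, with uniform bounds on each $|\nabla^kh|$ and base points mapped into a bounded set, subconverge smoothly in the pointed sense to a complete connected immersion. By \eqref{near}, it applies to $(M,p(s_j),X_j)$. Let $X_\infty:M_\infty\to\R^{n+1}$ be a limit.

The limit has the same constant $S$. Passing to the limit in \eqref{defect} on compact subsets of $M_\infty$, we see that $X_\infty$ is a self-shrinker with finite Gaussian area and with $\langle a,\nu\rangle\equiv0$. In particular it is proper.

The unit vector $a/|a|$ is a parallel tangent field on $M_\infty$, and it is the gradient of $\langle X_\infty,a\rangle/|a|$. Its flow identifies $M_\infty$ with $M'\times\R$, where $M'=\{\langle X_\infty,a\rangle=0\}$, in such a way that
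\[
X_\infty(x,t)=X'(x)+t\,a/|a| .
\]
Then $X':M'\to a^\perp\cong\R^n$ is a connected, properly immersed self-shrinker with the same $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
As noted before Proposition \ref{gap}, it suffices to exclude $S>1$. If $X$ is complete with bounded image, Proposition \ref{gap} does this in cases (a) and (b).

Now let $X$ be proper, with $S>1$. Apply Proposition \ref{reduce} repeatedly, as long as the self-shrinker is noncompact. Since $S>1$ is impossible in dimension one, we reach a compact self-shrinker of some dimension $k$, with $2\le k\le n$ and the same $S$. In cases (a) and (b) this contradicts Proposition \ref{gap}.

In case (c), one application of Proposition \ref{reduce} gives a self-shrinker in $\R^4$ with constant $S>1$. This contradicts \cite[Theorem 1.1]{GZ}.
\end{proof}

\end{document}
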